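\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ch}{\mathcal H}
\newcommand{\bb}{\mathbf B}
\newcommand{\bw}{\mathbf w}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\1}{\mathbf 1}
\newcommand{\capa}{\operatorname{Cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Laws of fractional RDEs by averaging over shifts]{Densities and hitting probabilities for fractional differential systems, without Malliavin calculus}
\author{Claude}
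\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three theorems of Baudoin, Nualart, Ouyang and Tindel on equations driven by a fractional Brownian motion with Hurst parameter $H>1/4$: strict positivity of the density, an exponential upper bound for it, and two-sided capacity estimates for hitting probabilities. All three are obtained by averaging the Cameron--Martin formula over a finite-dimensional family of shifts. We also correct the small-time form of the upper bound for $H<1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) in $\R^d$, indexed by $[0,1]$, with Hurst parameter $H\in(1/4,1)$. We study the law of the solution to the rough differential equation
\begin{equation}\label{eq:sde}
X_t=x+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,\qquad x\in\R^n .
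\end{equation}
The closest earlier work is the following.
\begin{itemize}
\item Baudoin, Nualart, Ouyang and Tindel \cite{BNOT} obtained the three theorems reproved here. Their proofs use the integrability of the Jacobian \cite{CLL} and estimates of Malliavin derivatives of high order \cite{In}.
\item Inahama and Pei \cite{IP} derived positivity from the criterion of Aida, Kusuoka and Stroock \cite{AKS}. Gess, Ouyang and Tindel \cite{GOT} extended the upper bound to other Gaussian noises. The tail exponent $2H+1$ which appears for $H<1/2$ cannot be improved in general \cite{BGW}.
\item Lou and Ouyang \cite{LO} estimated joint densities at several times. Geng and Wang \cite{GW} treated hitting probabilities for hypoelliptic systems.
\end{itemize}
These density and hitting estimates all rest on Malliavin calculus. Our purpose is to show that, for the theorems of \cite{BNOT}, a change of variables in finite dimension can take its place.

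The hypotheses are those of \cite{BNOT}. The first is in force throughout.

\begin{hypothesis}\label{hyp:reg}
$V_0,\dots,V_d\in C_b^\infty(\R^n;\R^n)$.
\end{hypothesis}

Write $V$ for the $n\times d$ matrix with columns $V_1,\dots,V_d$, and $\ch$ for the Cameron--Martin space of $B$, viewed as a space of paths. For $h\in\ch$, let $\Phi(h)$ solve \eqref{eq:sde} in the Young sense with $h$ in place of $B$. The second hypothesis concerns a given time $t\in(0,1]$.

\begin{hypothesis}\label{hyp:control}
Every $y\in\R^n$ can be written as $y=\Phi(h)_t$ with some $h\in\ch$ at which the derivative $D\Phi(h)_t:\ch\to\R^n$ is onto.
\end{hypothesis}

\begin{hypothesis}\label{hyp:ell}
There is $\lambda>0$ such that $V(y)V(y)^*\ge\lambda\,\mathrm{Id}$ for all $y\in\R^n$.
\end{hypothesis}

Since our statements hold at every point, we fix a version of the density. With $U(y,r)$ the closed Euclidean ball and $|A|$ the Lebesgue measure of $A$, set
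\[
p_t(y)=\liminf_{r\to0}\frac{\PP(X_t\in U(y,r))}{|U(y,r)|}.
\]
This is a density of $X_t$ whenever one exists, and it is the continuous density whenever there is one. (Smoothness of the density, for which see \cite{CHLT}, is neither used nor reproved here.) The results are as follows.

\smallskip\noindent\textbf{(1)} The first is strict positivity.

\begin{theorem}\label{thm:pos}
Under Hypothesis \ref{hyp:control}, $p_t(y)>0$ for every $y\in\R^n$.
\end{theorem}

\noindent\textbf{(2)} The second is an upper bound in the elliptic case.

\begin{theorem}\label{thm:upper}
Assume Hypothesis \ref{hyp:ell} and put $\nu=(2H+1)\wedge2$. Then $X_t$ has a density for each $t\in(0,1]$, and there are $c_1,c_2>0$, independent of $t,x,y$, such that
\begin{equation}\label{eq:upper}
p_t(y)\le c_1t^{-nH}\exp\Big(-\frac{|y-x|^{\nu}\wedge|y-x|^2}{c_2t^{2H}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
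In \cite[Theorem 1.5]{BNOT} the numerator is $|y-x|^\nu$. The two bounds are identical if $H\ge1/2$ or $|y-x|\ge1$. Since $\rho^\nu\wedge\rho^2\ge\rho^\nu-1$, inequality \eqref{eq:upper} also gives the bound of \cite{BNOT} for all $y$ if $c_1$ may depend on a lower bound for $t$. With constants independent of $t$, that bound is false for $H<1/2$. Indeed, take $X=x+B$ and $|y-x|=t^H$. Then $t^{nH}p_t(y)$ is a positive constant, while $|y-x|^\nu/t^{2H}=t^{H(2H-1)}\to\infty$ as $t\to0$. The minimum in \eqref{eq:upper} is therefore necessary.
\end{remark}

\noindent\textbf{(3)} The third concerns hitting probabilities. Fix $M>0$ and $N_0>2M\sqrt n$. Let $K_\alpha(r)$ equal $r^{-\alpha}$, $\log(N_0/r)$ or $1$ according as $\alpha>0$, $\alpha=0$ or $\alpha<0$. For compact $A\subset[-M,M]^n$ set
\[
\mathcal E_\alpha(\mu)=\iint K_\alpha(|y-y'|)\,\mu(dy)\mu(dy'),\qquad
\capa_\alpha(A)=\sup_\mu\frac1{\mathcal E_\alpha(\mu)},
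\]
where $\mu$ runs over the probability measures on $A$.

\begin{theorem}\label{thm:hit}
Assume Hypothesis \ref{hyp:ell}, and let $0<a<b\le1$ and $\eta>0$. There are $c_3,c_4>0$ such that every compact $A\subset[-M,M]^n$ satisfies
\[
c_3\capa_{n-\frac1H}(A)\le\PP\big(X([a,b])\cap A\ne\varnothing\big)\le c_4\capa_{n-\frac1H-\eta}(A).
\]
\end{theorem}

Here is the method. To estimate $\PP(X_t\in A)$, we add to the noise a Cameron--Martin path depending linearly on a finite-dimensional parameter $z$, and we integrate in $z$ first. What remains is the Lebesgue measure of the set of $z$ for which the perturbed solution lands in $A$. It is bounded below by the inverse function theorem. To bound it above, we use two observations.
\begin{itemize}
\item If the perturbation acts only on a short interval ending at $t$, its effect on $X_t$ is nearly linear, with matrix $V$. The Jacobian of the flow over the earlier times never enters.
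\item One random variable, the Cameron--Martin distance from the noise to a fixed compact set, tells how short the interval must be and how far the solution can travel. It is Lipschitz under shifts and has Gaussian tails.
\end{itemize}
They lead to a single inequality, Proposition \ref{prop:key}, which replaces both the one-time and the two-time density analysis of \cite{BNOT}. No integration by parts, Malliavin matrix, moment bound on the Jacobian or fractional calculus is needed, and the ranges $H<1/2$ and $H\ge1/2$ are separated only in Lemma \ref{lem:cm}(i).

The individual ingredients have a history. Combining shifts with the inverse function theorem to obtain positivity is the idea of Bismut, of Ben Arous and L\'eandre \cite{BL}, and of \cite{AKS}; Section \ref{sec:pos} is a direct form of their argument. Slicing a Gaussian measure along finitely many directions is the stratification method of \cite{DLS}. Using only the noise in a short final interval recalls \cite{FP}. The use of Borell's inequality for rough paths follows \cite{FO}, and the counting of intervals in Lemma \ref{lem:R} is a form of the argument of \cite{CLL}. The passage from two-time estimates to capacities is classical, and we follow \cite{BLX,DKN}. What we believe to be new is Proposition \ref{prop:key} and its proof.

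Section \ref{sec:prelim} lists the standard facts that we quote. Theorems \ref{thm:pos}, \ref{thm:upper} and \ref{thm:hit} are proved in Sections \ref{sec:pos}, \ref{sec:upper} and \ref{sec:hit} respectively.

\smallskip\noindent\textbf{Notations:} We define $q$ by $1/q=(H+\frac12)\wedge1$, so that $\nu=2/q$, and we fix $p$ with $2\vee\frac1H<p<4$. Then $1/p+1/q>1$. For an interval $J$, $\|h\|_{q;J}$ is the $q$-variation of a path $h$ on $J$, and $\|\bw\|_{p;J}$ is the homogeneous $p$-variation norm of a rough path $\bw$. We omit $J$ when $J=[0,1]$. The norm of $\ch$ is $\|\cdot\|$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Preliminary material}\label{sec:prelim}

\subsection{Differential equations driven by rough paths}
All rough paths are geometric $p$-rough paths, with the $p$-variation topology, and $\mathbf 0$ is the trivial one. We quote three deterministic facts from the book \cite{FV}.

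\smallskip\noindent\textbf{(R1)} \cite[Section 9.4]{FV} A rough path $\bw$ and a continuous path $h$ of finite $q$-variation have a joint lift, which depends continuously on $(\bw,h)$. It defines the translate $T_h\bw$, which extends the addition of smooth paths. One has $T_gT_h=T_{g+h}$ and
\[
\|T_h\bw\|_{p;J}\le C(\|\bw\|_{p;J}+\|h\|_{q;J}).
\]

\noindent\textbf{(R2)} \cite[Chapter 10]{FV} The equation $dY=V_0(Y)dt+V(Y)d\bw$ has a unique solution from any starting point, and it is continuous in $\bw$. Its evolution on $J\subset[0,1]$ is determined by its value at the left endpoint and the increments of $\bw$ on $J$. If $\|\bw\|_{p;J}\le L$, then
\[
\sup_{u,v\in J}|Y_u-Y_v|\le C_L(\|\bw\|_{p;J}+|J|).
\]

\noindent\textbf{(R3)} \cite[Section 11.2]{FV} The solution of a rough equation with $C_b^\infty$ vector fields is smooth in the starting point. Its first two derivatives are bounded, uniformly in time, in the starting point, and in $\bw$ in a bounded set. The first derivative is continuous in time, and it is continuous in $\bw$ uniformly in time and in the starting point.

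\begin{lemma}\label{lem:param}
Let $g_0,\dots,g_k$ be continuous paths of finite $q$-variation, and $h_z=g_0+\sum_{i=1}^kz_ig_i$ for $z\in\R^k$. Let $Y$ solve
\[
dY=\tau V_0(Y)\,dt+V(Y)\,d(T_{h_z}\bw),\qquad Y_0=y .
\]
Then $Y_t$ is smooth in $z$, and $Y_t$ and $\partial_zY_t$ are continuous in $(t,z,\tau,\bw)$. The continuity of $\partial_zY_1$ in $(z,\tau,\bw)$ is uniform with respect to $y$.
\end{lemma}

\begin{proof}
Adjoin $(z,\tau)$ to the state as coordinates which do not move, and cut off the vector fields outside a bounded range of these coordinates. This gives an equation with $C_b^\infty$ vector fields, driven by the joint lift of $(\bw,g_0,\dots,g_k,t)$, in which $(z,\tau)$ is part of the starting point. Now apply (R1)--(R3).
\end{proof}

\subsection{Wiener space associated to fBm}
Let $B$ be the canonical process on $\Omega=C_0([0,1];\R^d)$. Each $h\in\ch$ is of the form $h_t=\EE[\xi(h)B_t]$, where $\xi(h)$ belongs to the Gaussian space spanned by $B$ and has variance $\|h\|^2$.

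\begin{lemma}\label{lem:cm}
Fix a smooth nondecreasing $\vp:\R\to[0,1]$ with $\vp(0)=0$ and $\vp(1)=1$. For $J=[s,t]\subset[0,1]$, put $\vp_J(u)=\vp((u-s)/|J|)$.

\noindent{\rm(i)} For $h\in\ch$ we have $\|h\|_{q;J}\le C|J|^H\|h\|$.

\noindent{\rm(ii)} Smooth paths starting at $0$ belong to $\ch$, and $\|v\vp_J\|\le C|v|\,|J|^{-H}$ for $v\in\R^d$.
\end{lemma}

Part (i) is known \cite{FGGR}. We include its short proof.

\begin{proof}
We may take $d=1$.

(i) Partition $J$ into intervals of lengths $\delta_i$, write $\Delta_i$ for the corresponding increments, and let $r_{ij}=\EE[\Delta_iB\,\Delta_jB]$. By Cauchy--Schwarz,
\[
\sum_ia_i\Delta_ih\le\|h\|\Big(\sum_{i,j}a_ia_jr_{ij}\Big)^{1/2}.
\]
If $H\ge1/2$, then $r_{ij}\ge0$, and the choice $a_i=\operatorname{sign}\Delta_ih$ gives $\sum|\Delta_ih|\le\|h\||J|^H$. If $H<1/2$, then $r_{ij}\le0$ for $i\ne j$, while $\sum_jr_{ij}=\EE[\Delta_iB\,(B_t-B_s)]\ge0$. Hence $\sum_j|r_{ij}|\le2\delta_i^{2H}$, and $\sum a_ia_jr_{ij}\le2\sum a_i^2\delta_i^{2H}$. The choice $a_i=\delta_i^{-2H}\Delta_ih$ gives $\sum\delta_i^{-2H}|\Delta_ih|^2\le2\|h\|^2$. Since $q/2+Hq=1$, H\"older's inequality yields $\sum|\Delta_ih|^q\le(2\|h\|^2)^{q/2}|J|^{Hq}$.

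(ii) For a step function $f$ supported in $[0,1]$, the spectral representation of fBm reads $\EE(\int f\,dB)^2=c_H\int|\hat f(\zeta)|^2|\zeta|^{1-2H}d\zeta$. Let $\psi\in C_c^\infty(\R)$. By Plancherel and Cauchy--Schwarz, the functional $\int f\,dB\mapsto\int f\psi$ is bounded in $L^2(\PP)$. By Riesz's theorem, $h=\int_0^\cdot\psi$ therefore lies in $\ch$, with
\[
\|h\|^2\le C\int|\hat\psi(\zeta)|^2|\zeta|^{2H-1}d\zeta .
\]
For $\psi=\vp_J'$ we have $|\hat\psi(\zeta)|=|\widehat{\vp'}(|J|\zeta)|$, so the integral equals $C|J|^{-2H}$.
\end{proof}

We quote four probabilistic facts.

\smallskip\noindent\textbf{(G1)} \cite[Chapter 15]{FV} $B$ has a canonical lift $\bb$. It is almost surely a $1/p$-H\"older geometric rough path, and it inherits the self-similarity and the stationarity of increments of $B$. There is a Borel set $\Omega_0=\Omega_0+\ch$ of full measure such that $\bb(\om+h)=T_h\bb(\om)$ for all $\om\in\Omega_0$ and $h\in\ch$ (see \cite[Lemma 15.58]{FV} or \cite[Section 4]{IP}).

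\smallskip\noindent\textbf{(G2)} \cite[Theorem 15.60]{FV} $\PP(\|\bb\|_p\le r)>0$ for every $r>0$.

\smallskip
This also follows at once from the convergence of Karhunen--Lo\`eve expansions \cite[Theorem 15.47]{FV}, which is quoted in \cite{BNOT} as well. The lifted tail of the expansion is small with high probability, and $\bb$ is its translate by an independent finite sum which is small with positive probability.

\smallskip\noindent\textbf{(G3)} (Borell's inequality \cite{Bo}) If $\Gamma\subset\Omega$ is compact and $\PP(\Gamma)\ge1/2$, then the compact set $\Gamma+\{h:\|h\|\le r\}$ has probability at least $1-e^{-r^2/2}$.

\smallskip\noindent\textbf{(G4)} (Cameron--Martin formula) $\PP(E)=\EE[\1_E(\om+h)e^{-\xi(h)-\|h\|^2/2}]$ for every Borel set $E$ and $h\in\ch$.

\smallskip
Let $g_0,\dots,g_k\in\ch$ and $h_z=g_0+\sum_{i=1}^k z_ig_i$. Averaging (G4) over $z$ in a bounded set $Q\subset\R^k$ of positive measure gives the identity on which all our proofs rest:
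\begin{equation}\label{eq:avg}
\PP(E)=\frac1{|Q|}\,\EE\int_Q\1_E(\om+h_z)\,\Lambda_z(\om)\,dz,\qquad
\Lambda_z=e^{-\xi(g_0)-\sum z_i\xi(g_i)-\|h_z\|^2/2}.
\end{equation}

\section{Strict positivity of the density}\label{sec:pos}

We prove a statement which is locally uniform in time and space, since Section \ref{sec:hit} needs this. It implies Theorem \ref{thm:pos} immediately.

\begin{proposition}\label{prop:pos}
Let $t_0\in(0,1]$ and $h\in\ch$. Suppose that $D\Phi(h)_{t_0}$ is onto, and put $y_0=\Phi(h)_{t_0}$. There are $c,r>0$ such that $\PP(X_t\in A)\ge c|A|$ for all Borel $A\subset U(y_0,r)$ and all $t\in[0,1]$ with $|t-t_0|\le r$.
\end{proposition}

\begin{proof}
Choose $g_1,\dots,g_n\in\ch$ which $D\Phi(h)_{t_0}$ maps to the canonical basis of $\R^n$, and put $h_z=h+\sum z_ig_i$. Let $G(z)=G_{t,\bw}(z)$ be the value at time $t$ of the solution started at $x$ and driven by $T_{h_z}\bw$. For $(t,\bw)=(t_0,\mathbf 0)$ we have $G(0)=y_0$ and $DG(0)=\mathrm{Id}$. By Lemma \ref{lem:param} we can choose $\rho>0$, and then $r\in(0,\rho/4]$, so that
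\[
|DG-\mathrm{Id}|\le\tfrac12\ \text{ on } Q:=U(0,\rho),\qquad|G(0)-y_0|\le\rho/4,
\]
whenever $|t-t_0|\le r$ and $\|\bw\|_p\le r$. For such $(t,\bw)$ and for $y\in U(y_0,r)$, the map $z\mapsto z-G(z)+y$ is a contraction of $Q$ into itself. Thus $G(Q)\supset U(y_0,r)$. Since $G$ is $\frac32$-Lipschitz on $Q$,
\[
|\{z\in Q:G(z)\in A\}|\ge(2/3)^n|A|.
\]
Now $X_t(\om+h_z)=G_{t,\bb(\om)}(z)$ by (G1), so \eqref{eq:avg} gives
\[
\PP(X_t\in A)\ge\frac{(2/3)^n|A|}{|Q|}\,\EE\Big[\1_{\{\|\bb\|_p\le r\}}\min_{z\in Q}\Lambda_z\Big].
\]
The expectation does not depend on $t$ or $A$, and it is positive by (G2).
\end{proof}

\begin{lemma}\label{lem:ell}
Hypothesis \ref{hyp:ell} implies Hypothesis \ref{hyp:control} for every $t\in(0,1]$.
\end{lemma}

\begin{proof}
Put $\gamma_u=x+u(y-x)/t$ and
\[
h^y_s=\int_0^s\big[V^*(VV^*)^{-1}\big](\gamma_u)\,\big(\dot\gamma_u-V_0(\gamma_u)\big)\,du .
\]
This is smooth in $(s,y)$, so $h^y$ and $\partial_{y_i}h^y$ belong to $\ch$. We have $\Phi(h^y)=\gamma$, hence $\Phi(h^y)_t=y$. Differentiating this identity in $y$ shows that $D\Phi(h^y)_t$ is onto.
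\end{proof}

\section{Upper bounds for the density}\label{sec:upper}

Hypothesis \ref{hyp:ell} is assumed from now on. In this section the constants do not depend on $x$ or on the times considered.

\subsection{Perturbing the noise on a short interval}

\begin{lemma}\label{lem:local}
There is $\ep_0\in(0,1)$ with the following property. Let $J=[s,t]\subset[0,1]$ and $\bw$ satisfy $|J|\le\ep_0$ and $\|\bw\|_{p;J}\le\ep_0$, and let $y\in\R^n$. For $z\in\R^d$, let $G(z)$ be the value at time $t$ of the solution started from $y$ at time $s$ and driven by $T_{z\vp_J}\bw$. Then, for all $r\in(0,\ep_0]$ and Borel $A\subset\R^n$,
\[
|\{z\in\R^d:|z|\le1,\ G(rz)\in A\}|\le Cr^{-n}|A|.
\]
\end{lemma}

\begin{proof}
Map $J$ affinely onto $[0,1]$. This preserves the $p$-variation, turns $\vp_J$ into $\vp$, and turns $V_0$ into $\tau V_0$ with $\tau=|J|$. When $\bw=\mathbf0$ and $\tau=0$, $G(z)$ is the value at time $1$ of the solution to $\dot Y=V(Y)z$, so that $DG(0)=V(y)$. By Lemma \ref{lem:param}, for some $\ep_0$ independent of $y$,
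\[
|DG(z)-V(y)|\le\sqrt\lambda/2\qquad\text{for }|z|\le\ep_0 .
\]
The space $F=(\ker V(y))^\perp$ has dimension $n$, and $|V(y)v|\ge\sqrt\lambda|v|$ for $v\in F$. Consequently
\[
|G(rz)-G(rz')|\ge\tfrac12\sqrt\lambda\,r|z-z'|\qquad\text{if }|z|,|z'|\le1\text{ and }z-z'\in F.
\]
Each slice of our set parallel to $F$ is thus the image of a subset of $A$ under a $C/r$-Lipschitz map. Its $n$-dimensional measure is at most $Cr^{-n}|A|$, and Fubini's theorem concludes.
\end{proof}

\subsection{The distance to a set of typical paths}
Let $m\in\{1,2\}$ and $0=t_0<t_1<\dots<t_m\le1$. Write $I_j=[t_{j-1},t_j]$ and $\ell_j=|I_j|$. By (G1), the variable
\[
N_j=\sup_{J\subset I_j}\frac{\|\bb\|_{p;J}}{\ell_j^H(|J|/\ell_j)^{1/p}}
\]
is finite almost surely, and its law does not depend on $I_j$. So there is a constant $L$, independent of the times, with $\PP(\max_jN_j\le L)>1/2$. Choose a compact set $\Gamma\subset\Omega_0\cap\{\max_jN_j\le L\}$ with $\PP(\Gamma)\ge1/2$, and define
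\[
R(\om)=1+\inf\{\|h\|:\ h\in\ch,\ \om-h\in\Gamma\}.
\]
The variable $R$ depends on the times $t_j$. By (G3) and the triangle inequality, it is measurable and
\begin{equation}\label{eq:R}
\PP(R\ge r)\le Ce^{-cr^2},\qquad R(\om+h)\le R(\om)+\|h\| .
\end{equation}

\begin{lemma}\label{lem:R}
On $\{R<\infty\}$ we have, for each $j$ and each interval $J\subset I_j$,
\begin{align}
\|\bb\|_{p;J}&\le CR\,\ell_j^H(|J|/\ell_j)^{1/p},\label{eq:noise}\\
\sup_{u,v\in I_j}|X_u-X_v|&\le C\big(R\ell_j^H\vee(R\ell_j^H)^q\big)\le CR^q\ell_j^H.\label{eq:osc}
\end{align}
\end{lemma}

\begin{proof}
Write $\om=\om'+h$ with $\om'\in\Gamma$ and $\|h\|\le R(\om)$, so that $\bb(\om)=T_h\bb(\om')$. Then \eqref{eq:noise} follows from (R1), Lemma \ref{lem:cm}(i) and $1/p<H$.

Put $\sigma=R\ell_j^H$, and note that $\sigma\ge\ell_j$. If $\sigma\le1$, then \eqref{eq:osc} follows from (R2) and \eqref{eq:noise} with $J=I_j$. Suppose that $\sigma>1$. The function $J\mapsto\|h\|^q_{q;J}$ is continuous and superadditive, so we can cut $I_j$ into at most $1+\|h\|^q_{q;I_j}\le C\sigma^q$ intervals $J$ with $\|h\|_{q;J}\le1$. On each of them $\|\bb(\om)\|_{p;J}\le C(L+1)$ by (R1), so $X$ moves by at most $C$ by (R2). Summing gives \eqref{eq:osc}.
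\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:key}
For all Borel sets $A_1,\dots,A_m\subset\R^n$ and all $r\ge0$,
\[
\PP\big(X_{t_1}\in A_1,\dots,X_{t_m}\in A_m,\ R\ge r\big)\le Ce^{-cr^2}\prod_{j=1}^m\frac{|A_j|}{\ell_j^{nH}}.
\]
\end{proposition}

\begin{proof}
Fix an integer $k\ge1$ and let $E_k=\{X_{t_j}\in A_j\text{ for all }j,\ k\le R<k+1\}$.

\smallskip\noindent\textit{Step 1: the shifts.} Put $\theta=c_0k^{-p}$ and $J_j=[t_j-\theta\ell_j,t_j]$. By \eqref{eq:noise}, the constant $c_0\in(0,\ep_0]$ can be chosen, independently of $k$, so that
\begin{equation}\label{eq:small}
R(\om)<k+2\quad\Longrightarrow\quad\|\bb(\om)\|_{p;J_j}\le\ep_0\ \text{ for all }j.
\end{equation}
Let $Q$ be the product of $m$ unit balls of $\R^d$. For $z=(z_1,\dots,z_m)\in Q$, set
\[
h_z=\kappa\sum_{j=1}^m|J_j|^Hz_j\,\vp_{J_j}.
\]
By Lemma \ref{lem:cm}(ii), the constant $\kappa\in(0,\ep_0]$ can be chosen, independently of $k$, so that $\|h_z\|\le1$ on $Q$. This has two consequences. First, $\Lambda:=\max_Q\Lambda_z$ is at most the exponential of a sum of $md$ absolute values of centered Gaussian variables with variance at most $1$. Hence $\EE\Lambda^2\le C$. Second, by \eqref{eq:R}, $\om+h_z\in E_k$ forces $k-1\le R(\om)<k+2$. Therefore \eqref{eq:avg} gives
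\begin{equation}\label{eq:Ek}
\PP(E_k)\le C\,\EE\Big[\Lambda\,\1_{\{k-1\le R<k+2\}}\,\big|\{z\in Q:X_{t_j}(\om+h_z)\in A_j\text{ for all }j\}\big|\Big].
\end{equation}

\noindent\textit{Step 2: integration in $z$.} Fix $\om$ with $R(\om)<k+2$. The path $\vp_{J_j}$ vanishes before $J_j$ and is constant after it. So $X_{t_j}(\om+h_z)$ depends only on $z_1,\dots,z_j$. When $z_1,\dots,z_{j-1}$ are fixed, it equals $G(\kappa|J_j|^Hz_j)$, where $G$ is the map of Lemma \ref{lem:local} for $J=J_j$, $\bw=\bb(\om)$ and a starting point $y$ which does not depend on $z_j$. That lemma applies by \eqref{eq:small}, and its bound is uniform in $y$. Integrating first in $z_m$ and last in $z_1$, we find that the Lebesgue measure in \eqref{eq:Ek} is at most
\[
C\prod_j|J_j|^{-nH}|A_j|\le Ck^{mnHp}\prod_j\ell_j^{-nH}|A_j|.
\]

\noindent\textit{Step 3: summation.} By Cauchy--Schwarz and \eqref{eq:R}, $\EE[\Lambda\1_{\{R\ge k-1\}}]\le Ce^{-ck^2}$. Hence
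\[
\PP(E_k)\le Ck^{mnHp}e^{-ck^2}\prod_j\ell_j^{-nH}|A_j|,
\]
and it remains to sum over $k\ge\lfloor r\rfloor\vee1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $m=1$ and $t_1=t$. Let $\rho\ge0$, and let $A$ be a Borel subset of $\{y:|y-x|\ge\rho\}$. By \eqref{eq:osc}, $X_t\in A$ implies $Rt^H\ge c(\rho\wedge\rho^{1/q})$. Proposition \ref{prop:key} gives
\[
\PP(X_t\in A)\le Ct^{-nH}|A|\exp\big(-c\,(\rho^2\wedge\rho^{2/q})/t^{2H}\big).
\]
The case $\rho=0$ shows that $X_t$ has a density. Taking for $A$ a ball shrinking to $y$, and recalling that $2/q=\nu$, we obtain \eqref{eq:upper}.
\end{proof}

\section{Hitting probabilities and capacities}\label{sec:hit}

We now prove Theorem \ref{thm:hit}. Put $\alpha=n-1/H$, and let $A\subset[-M,M]^n$ be compact and nonempty. Constants may now depend on $a,b,M,N_0,\eta$ and $x$, but not on $A$.

\subsection{Bivariate bound}

\begin{lemma}\label{lem:two}
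For $a\le s<t\le1$, $y,y'\in\R^n$ and $\ep>0$,
\[
\PP\big(X_s\in U(y,\ep),\,X_t\in U(y',\ep)\big)\le C\ep^{2n}\big((t-s)^H\vee|y-y'|\big)^{-n}.
\]
\end{lemma}

\begin{proof}
Call the probability $P$, and put $\sigma=(t-s)^H$ and $\rho=|y-y'|$. Proposition \ref{prop:key} with $(t_1,t_2)=(s,t)$ and $r=0$ gives $P\le C\ep^{2n}\sigma^{-n}$. It remains to show that $P\le C\ep^{2n}\rho^{-n}$. If $\rho\le4\ep$, this follows from $P\le\PP(X_s\in U(y,\ep))\le C\ep^n$. If $\rho>4\ep$, the event forces $|X_t-X_s|\ge\rho/2$, and so $R\ge c(\rho/\sigma)^{1/q}$ by \eqref{eq:osc}. Proposition \ref{prop:key} then gives
\[
P\le C\ep^{2n}\sigma^{-n}e^{-c(\rho/\sigma)^{2/q}}\le C\ep^{2n}\rho^{-n}.\qedhere
\]
\end{proof}

\subsection{Lower bound on hitting probabilities}
Let $\mu$ be a probability measure on $A$ with $\mathcal E_\alpha(\mu)<\infty$, and set
\[
Z_\ep=\ep^{-n}\int_a^b\int_A\1_{\{X_t\in U(y,\ep)\}}\,\mu(dy)\,dt .
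\]
By Lemma \ref{lem:ell}, Proposition \ref{prop:pos} applies with $t_0=b$ at every point of $[-M,M]^n$. By compactness, there is $r_0\in(0,b-a)$ such that $\PP(X_t\in U(y,\ep))\ge c\ep^n$ for all $y\in[-M,M]^n$, $t\in[b-r_0,b]$ and $\ep\le r_0$. Thus $\EE Z_\ep\ge c$ for $\ep\le r_0$.

Next, splitting the integral at $u=\rho^{1/H}\wedge1$ shows that
\[
\int_0^1(u^H\vee\rho)^{-n}du\le CK_\alpha(\rho),\qquad0\le\rho\le2M\sqrt n,
\]
in each of the cases $\alpha>0$, $\alpha=0$ and $\alpha<0$. Lemma \ref{lem:two} therefore gives $\EE Z_\ep^2\le C\mathcal E_\alpha(\mu)$, and by Cauchy--Schwarz
\[
\PP\big(\operatorname{dist}(X([a,b]),A)\le\ep\big)\ge\PP(Z_\ep>0)\ge\frac{(\EE Z_\ep)^2}{\EE Z_\ep^2}\ge\frac c{\mathcal E_\alpha(\mu)}.
\]
Since $X([a,b])$ and $A$ are compact, the left side tends to $\PP(X([a,b])\cap A\neq\varnothing)$ as $\ep\to0$. Taking the supremum over $\mu$ proves the lower bound.

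\subsection{Upper bound on hitting probabilities}
If $\alpha<\eta$, then $\capa_{\alpha-\eta}(A)=1$ and there is nothing to prove. Assume that $\alpha\ge\eta$. We claim that
\begin{equation}\label{eq:ball}
\PP\big(X([a,b])\cap U(y,r)\ne\varnothing\big)\le Cr^\alpha\qquad\text{for all }y\in\R^n,\ r>0 .
\end{equation}
We may suppose that $r\le1$. Cut $[a,b]$ into $\lceil r^{-1/H}\rceil$ equal intervals. Let $[s,t]$ be one of them, so that $cr\le(t-s)^H\le r$, and let $R$ be associated with $(t_1,t_2)=(s,t)$. If $X$ visits $U(y,r)$ during $[s,t]$ and $k\le R<k+1$, then \eqref{eq:osc} shows that $X_s$ and $X_t$ both lie in $U(y,Ck^qr)$. By Proposition \ref{prop:key}, the probability of a visit during $[s,t]$ is at most
\[
C\sum_{k\ge1}e^{-ck^2}\frac{(k^qr)^{2n}}{s^{nH}(t-s)^{nH}}\le Cr^n .
\]
Summing over the intervals gives \eqref{eq:ball}.

Let $\mathcal M_\alpha(A)$ be the Hausdorff content of $A$, that is, the infimum of $\sum r_i^\alpha$ over countable covers of $A$ by balls $U(y_i,r_i)$. By \eqref{eq:ball},
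\[
\PP\big(X([a,b])\cap A\ne\varnothing\big)\le C\mathcal M_\alpha(A).
\]
Suppose that $\mathcal M_\alpha(A)>0$. Frostman's lemma \cite[Theorem 8.8]{Ma} provides a measure $\mu$ on $A$ with $\mu(A)\ge c\mathcal M_\alpha(A)$ and $\mu(U(y,r))\le r^\alpha$ for all $y$ and $r$. Summing over dyadic annuli gives $\int K_{\alpha-\eta}(|y-y'|)\mu(dy')\le C$ for $y\in A$. The probability measure $\mu/\mu(A)$ thus has energy at most $C/\mu(A)$, whence $\mathcal M_\alpha(A)\le C\capa_{\alpha-\eta}(A)$. This completes the proof of Theorem \ref{thm:hit}.\qed

\begin{remark}
When $n>1/H$, the argument bounds the hitting probability by the Hausdorff content, and hence the Hausdorff measure, of dimension exactly $n-1/H$. The corresponding bound in \cite{BNOT} has dimension $n-1/H-\eta$.
\end{remark}

\end{document}
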